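\documentclass{elsarticle}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\toP}{\xrightarrow{\mathcal{P}}}
\newcommand{\toD}{\xrightarrow{\mathcal{D}}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\begin{frontmatter}

\title{An Efficient Direction Estimator for Fixed Rank\\ Perturbations of Large Random Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
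We study the estimation of finitely many angles of arrival in bi-unitarily invariant noise, when the numbers of antennas and of snapshots grow proportionally. Hachem, Loubaton, Mestre, Najim and Vallet proved a Central Limit Theorem for their Spike MUSIC estimator, which needs the noise spectrum to be known and every source to create an isolated eigenvalue. We determine the smallest asymptotic covariance that can be guaranteed in this model. It is given by a chi-square divergence between two limiting spectral measures. We construct an estimator that attains it with no knowledge of the noise, at every positive signal to noise ratio, and for sources that may be closely spaced or coherent. A matching local minimax lower bound over all estimators is proved for every limiting noise spectrum. The theorem on Spike MUSIC is recovered along the way, under weaker assumptions.
\end{abstract}

\end{frontmatter}

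\section{Introduction}

Locating emitters with an antenna array is a basic problem of statistical signal processing. When $N$ antennas record $n$ snapshots of $r$ sources, the data form an $N\times n$ matrix
\begin{equation}\label{model}
\Sigma=X+P,\qquad P=B(\varphi)S^*,\qquad
B(\varphi)=\begin{bmatrix}b(\varphi_1)&\cdots&b(\varphi_r)\end{bmatrix}.
\end{equation}
Here $X$ is the noise, $S$ is an unknown deterministic $n\times r$ matrix, and
$b(\theta)=N^{-1/2}[\exp(-\imath D\ell\theta)]_{\ell=0}^{N-1}$ with $D>0$. The angles $\varphi_k\in[0,\pi/D]$ are to be estimated. The MUSIC algorithm \cite{schmidt} looks for the vectors $b(\theta)$ closest to the span of the $r$ leading eigenvectors of $Y=\Sigma\Sigma^*$.

Suppose that $N/n\to c$ and that $X$ is bi-unitarily invariant. Building on \cite{bgn}, Hachem, Loubaton, Mestre, Najim and Vallet \cite{hlmnv} reweighted these eigenvectors and obtained the Spike MUSIC estimator. Their main result \cite[Theorem 4]{hlmnv} states that its error is asymptotically Gaussian on the scale $n^{-3/2}$. It assumes fixed angles, asymptotically uncorrelated sources, $N\le n$, and a known noise spectrum which is approached at the rate $o(n^{-1/2})$. Above all, each source power $\omega^2$ must exceed the threshold at which an eigenvalue of $Y$ leaves the bulk. For Gaussian noise the limiting variance is
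\begin{equation}\label{spike-gauss}
\frac{6}{c^2D^2}\,\frac{\omega^2+1}{\omega^4-c},\qquad \omega^2>\sqrt c .
\end{equation}
Vallet, Mestre and Loubaton \cite{vml} later treated correlated sources, and a pair of closely spaced sources, in Gaussian noise. Vinogradova, Couillet and Hachem \cite{vch} considered noise with an unknown temporal correlation. Both works also rely on isolated eigenvalues.

This paper determines the best accuracy that is possible in the model of \cite{hlmnv}. Let $\nu$ be the limiting spectral measure of $XX^*$. Let $\mu_\omega$ be the limiting spectral measure of $Y$ in the direction of a left singular vector of $P$ with singular value $\omega$. The answer involves the chi-square divergence
\begin{equation}\label{def-J}
J(\omega)=\int\Bigl(\frac{d\nu}{d\mu_\omega}-1\Bigr)^2d\mu_\omega ,
\end{equation}
which is $+\infty$ when $\nu$ has no density with respect to $\mu_\omega$. For uncorrelated sources at fixed angles, the optimal variance is
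\begin{equation}\label{opt}
\sigma_\star^2(\omega)=\frac{6}{c^3D^2J(\omega)}\qquad\text{for every }\omega>0 .
\end{equation}
A matrix version of this formula covers correlated or coherent sources with spacings of order $1/N$. We give one estimator which attains the bound for all $\nu$ and all $c\in(0,\infty)$, and which uses only the data and $r$ (Theorem \ref{th-main}). We then show that no estimator does better when the noise has a regular density, and that every $\nu$ is the limiting spectrum of a noise for which no estimator does better (Theorem \ref{th-minimax}). When $J=\infty$ our error is $o_P(n^{-3/2})$; we do not determine its exact order in that case.

For Gaussian noise, \eqref{opt} is \eqref{spike-gauss} with $\omega^4-c$ replaced by $\omega^4$, and our bound is the classical stochastic Cram\'er--Rao bound \cite{sn}. For fixed $N$, weighted subspace fitting \cite{vo} is known to attain that bound. The contribution here is the treatment of a general and unknown $\nu$.

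The use of the whole spectrum of a spiked matrix has a history of its own. Spectral measures in the direction of a spike were studied by Noiry \cite{noiry}. Barbier, Camilli, Mondelli and S\'aenz \cite{bcms} and Dudeja, Liu and Ma \cite{dlm} showed that invariant noise calls for a nonlinear function of the data matrix. Chen, Liu and Ma \cite{clm} computed $\mu_\omega$ and its density in the real rectangular model with a H\"older continuous noise density; see \cite{csb} for the information-theoretic limits of that model. The estimation problem in these works is the recovery of a high-dimensional vector from a prior, with an error of order one. They do not consider a parameter of fixed dimension.

Our estimator is a one-step version of the generalized method of moments \cite{hansen}. Its analysis uses the invariance of the model under the unitary maps that fix the signal subspace, as in Paul's study of sample eigenvectors \cite{paul}. The lower bound follows the van Trees argument \cite{gl}. Its main step removes from the score the part explained by the unknown signals, and identifies what remains with $1-d\nu/d\mu_\omega$.

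\subsection*{Assumptions and Notations}

The dependence on $n$ is usually omitted. The next three assumptions are in force throughout.

\begin{assumption}\label{a-dim}
As $n\to\infty$, $c_n=N/n\to c\in(0,\infty)$.
\end{assumption}

\begin{assumption}\label{a-noise}
The law of $X$ is invariant under left and right multiplication by deterministic unitary matrices. With probability tending to one, $\|X\|$ is bounded by a constant. The empirical spectral measure $\nu_n$ of $XX^*$ converges weakly in probability to a deterministic measure $\nu$.
\end{assumption}

The limiting spectral measure of $X^*X$ is then $\tilde\nu=c\nu+(1-c)\delta_0$. We write $\lambda_+$ for the right end of the support of $\nu$, and
\[
m(z)=\int\frac{\nu(dx)}{x-z},\qquad \tilde m(z)=cm(z)-\frac{1-c}{z},\qquad g(z)=zm(z)\tilde m(z).
\]
Their analogues for $\nu_n$ and $c_n$ are $m_n$, $\tilde m_n$ and $g_n$. \emph{Gaussian noise} means independent $\mathcal{CN}(0,1/n)$ entries.

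\begin{assumption}\label{a-signal}
The integer $r$ is fixed. The angles $0\le\varphi_1<\dots<\varphi_r\le\pi/D$ may depend on $n$, and $\liminf N(\varphi_{k+1}-\varphi_k)>0$ for each $k<r$. The norms of the columns of $S$ are bounded away from $0$ and $\infty$. The $r$ largest singular values $\omega_{1,n},\dots,\omega_{r,n}$ of $P$, listed in some order, converge to limits $\omega_1,\dots,\omega_r\ge0$.
\end{assumption}

The rank of $S$ may be smaller than $r$. We speak of the \emph{uncorrelated case} when $\varphi$ is fixed and $S^*S\to\diag(\omega_1^2,\dots,\omega_r^2)$.

\subsubsection*{Notations.}
We write $P=U\Omega V^*$, where $\Omega=\diag(\omega_{i,n})$, the matrices $U=[u_1\cdots u_r]$ and $V=[v_1\cdots v_r]$ are isometries, and $U$ has the same range as $B(\varphi)$. For $\psi\in\RR^r$, $\Pi(\psi)$ is the orthogonal projector on the range of $B(\psi)$, and $\Pi^\perp(\psi)=I-\Pi(\psi)$. An omitted argument means $\psi=\varphi$. We set $B'=[b'(\varphi_1)\cdots b'(\varphi_r)]$, $B^+=(B^*B)^{-1}B^*$ and $\widetilde Y=\Sigma^*\Sigma$.

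The integral of $f$ against a measure $\mu$ is $\mu(f)$. The symbol $\preceq$ is the order on Hermitian matrices, and $\|\cdot\|_F$ is the Frobenius norm. The positive constants $C,\kappa$ do not depend on $n$. We write $x_n\prec a_n$, or $x_n=O_\prec(a_n)$, if $\PP(\|x_n\|>n^\delta a_n)\to0$ for every $\delta>0$. Such a bound is called uniform if it holds for all values of the parameters simultaneously.

\subsection*{Paper organization}
Section \ref{s-prelim} collects facts on invariance and on the array. Section \ref{s-spec} introduces $\mu_\omega$ and studies $J$. The estimator is defined in Section \ref{s-algo}, and its fluctuations are obtained in Section \ref{s-clt}. Section \ref{s-lower} proves its optimality. Three proofs are deferred to the appendices.

\section{Preliminary mathematical results}\label{s-prelim}

The first lemma is the concentration inequality on the unitary group \cite[Theorem 5.17]{meckes}, applied to two centered $2$-Lipschitz functions.

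\begin{lemma}\label{l-haar}
Let $W$ be Haar distributed on $\mathcal U(p)$, let $x,y$ be unit vectors, and let $\|A\|\le1$. For $t>0$,
\[
\PP(|x^*Wy|>t)+\PP\bigl(|x^*WAW^*y-p^{-1}(\tr A)\,x^*y|>t\bigr)\le Ce^{-\kappa pt^2}.
\]
\end{lemma}

Let $\mathcal G$ be the group of $N\times N$ unitary matrices $W$ with $WU=U$. It is a copy of $\mathcal U(N-r)$. Since $W\Sigma=WX+P$, the matrices $WYW^*$ and $Y$ have the same law for $W\in\mathcal G$. For a real continuous function $f$, set $\tau(f)=N^{-1}\tr f(Y)$ and $\Delta(f)=U^*f(Y)U-\tau(f)I_r$, and define $\cE(f)$ by
\begin{equation}\label{decomp}
f(Y)=\tau(f)I_N+U\Delta(f)U^*+\cE(f).
\end{equation}

\begin{lemma}\label{l-inv}
(i) For $p,p'\in\{0,1,2\}$,
\[
N^{-p-p'}\,b^{(p)}(\theta)^*\cE(f)\,b^{(p')}(\theta')\prec n^{-1/2}\|f(Y)\|,
\]
uniformly in $\theta,\theta'\in\RR$ and in $f$ belonging to a deterministic family of at most $n$ functions.

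(ii) Let $Z=Z(Y)$ be an $N\times r$ matrix such that $\Pi Z=0$ and $Z(WYW^*)=WZ(Y)$ for $W\in\mathcal G$. Let $\mathcal T(Y)$ be a $\mathcal G$-invariant statistic that includes $K=Z^*Z$. Let $E_1,\dots,E_r$ be bounded deterministic $N\times r$ matrices with $\Pi E_k=0$. Then, on a suitable probability space, the vector $(\sqrt N\,\Re\tr E_k^*Z)_k$ differs by $O_\prec(n^{-1/2}\|Z\|)$ from a vector which, given $\mathcal T$, is centered Gaussian with covariance $[\frac12\Re\tr(E_k^*E_lK)]_{k,l}$.
\end{lemma}

\begin{proof}
Replace $Y$ by $WYW^*$, where $W$ is an independent Haar element of $\mathcal G$, and condition on $Y$.

(i) We have $\cE(f)=\Pi^\perp(f(Y)-\tau(f))\Pi^\perp+\Pi f(Y)\Pi^\perp+\Pi^\perp f(Y)\Pi$. The trace of the first term is at most $2r\|f(Y)\|$ in modulus. Lemma \ref{l-haar} and a union bound give the claim on a grid of mesh $n^{-2}$ in one period of $b$. The vectors $N^{-p}b^{(p)}$ are bounded and $CN$-Lipschitz, so the claim extends to all $\theta,\theta'$.

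(ii) Write $Z=Z_0K^{1/2}$, where $Z_0$ is an isometry into the range of $\Pi^\perp$. Then $WZ_0$ is independent of $Y$ and distributed as $G(G^*G)^{-1/2}$, where the $r$ columns of $G$ are independent standard complex Gaussian vectors of that range. Since $N^{-1}G^*G=I_r+O_\prec(n^{-1/2})$, the vector $(\Re\tr E_k^*GK^{1/2})_k$ has the required properties.
\end{proof}

We turn to the array. Let the columns of $U(\psi)$ be an orthonormal basis of the range of $B(\psi)$, with $U(\varphi)=U$. With $\partial_k=\partial/\partial\psi_k$, set
\begin{equation}\label{def-H}
E_k(\psi)=N^{-1}\partial_k\Pi(\psi)\,U(\psi),\qquad
H_\psi(A)=\bigl[\Re\tr\bigl(E_k(\psi)^*E_l(\psi)A\bigr)\bigr]_{k,l=1}^r
\end{equation}
for $A$ Hermitian of size $r$, and write $H=H_\varphi$. We have $E_k=N^{-1}\Pi^\perp b'(\varphi_k)e_k^*B^+U$, and likewise at any $\psi$ with distinct coordinates. The matrix $H_\psi(A)$ is real symmetric, and it is linear and nondecreasing in $A$. Put $\langle t\rangle=\min(1,N|t|)$. The proof of the next lemma is in \ref{app-array}.

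\begin{lemma}\label{l-array}
For $n$ large and $0\le\psi_1<\dots<\psi_r\le\pi/D$:
\begin{enumerate}
\item[(i)] the smallest singular value of $B(\psi)$ is at least $\kappa\min_k\prod_{l\ne k}\langle\psi_k-\psi_l\rangle$;
\item[(ii)] $\|\Pi^\perp(\psi)P\|\ge\kappa\max_k\langle\psi_k-\varphi_k\rangle$;
\item[(iii)] $H(\Omega^2)\succeq\kappa I_r$.
\end{enumerate}
\end{lemma}

Write $\psi=\varphi+h/N$. By (i), for $|h|$ below a small constant we may and do choose
$U(\psi)=\Pi(\psi)U(U^*\Pi(\psi)U)^{-1/2}$.
On this ball, the columns of $U(\psi)$ and $E_k(\psi)$ are linear combinations of the vectors $b(\psi_l)$ and $b'(\psi_l)/N$. The coefficients and their derivatives in $h$ of any fixed order are bounded uniformly in $n$. Since $U^*(\partial_k\Pi)U=0$,
\begin{equation}\label{gauge}
\frac{\partial}{\partial h_k}U(\psi)=E_k+O(|h|),\qquad U(\psi)=U+\sum_kh_kE_k+O(|h|^2).
\end{equation}

\section{Fixed Rank Perturbations: First Order Behavior}\label{s-spec}

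\subsection*{Spectral measures in the signal directions}

The next result is obtained by the method of \cite{bgn,hlmnv}; compare \cite[Lemma 2]{clm}. We include the proof because its error bounds are used later.

\begin{proposition}\label{p-spec}
For $\omega\ge0$ there are compactly supported probability measures $\mu_\omega$, $\tilde\mu_\omega$ on $[0,\infty)$ with Stieltjes transforms
\begin{equation}\label{m-omega}
m_\omega=\frac{m}{1-\omega^2g},\qquad \tilde m_\omega=\frac{\tilde m}{1-\omega^2g}.
\end{equation}
For every continuous $f$,
\[
U^*f(Y)U\toP\diag(\mu_{\omega_i}(f)),\quad
V^*f(\widetilde Y)V\toP\diag(\tilde\mu_{\omega_i}(f)),\quad \tau(f)\toP\nu(f).
\]
This holds for any deterministic isometries $U,V$, and also when $P=U\Omega V^*+o_P(1)$ in norm.
\end{proposition}

\begin{proof}
Let $\mathbf X=\left[\begin{smallmatrix}0&X\\X^*&0\end{smallmatrix}\right]$, define $\boldsymbol\Sigma$, $\mathbf P$ and $\boldsymbol\Omega$ in the same way, and let $\mathbf U=\diag(U,V)$. Then $\mathbf P=\mathbf U\boldsymbol\Omega\mathbf U^*$. Fix $R$ large. Lemma \ref{l-haar}, used on a fine grid, gives
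\begin{equation}\label{G0}
G_0(s):=\mathbf U^*(\mathbf X-s)^{-1}\mathbf U=
\diag\bigl(sm_n(s^2)I_r,\ s\tilde m_n(s^2)I_r\bigr)+O_\prec(n^{-1/2})
\end{equation}
uniformly on $|s|^2=R$. With probability tending to one, $\|G_0\boldsymbol\Omega\|\le1/2$ on this circle. The resolvent identity gives
$\mathbf U^*(\boldsymbol\Sigma-s)^{-1}\mathbf U=(I+G_0\boldsymbol\Omega)^{-1}G_0$. Its first diagonal block yields
\begin{equation}\label{resolvent}
U^*(Y-z)^{-1}U=\diag\Bigl(\frac{m_n(z)}{1-\omega_{i,n}^2g_n(z)}\Bigr)+O_\prec(n^{-1/2})
\end{equation}
uniformly on $|z|=R$. The second block gives the same formula for $V$ and $\widetilde Y$, with $\tilde m_n$ in the numerator.

By Cauchy's formula, the moments of the spectral measures converge. Their supports are bounded, so the limiting measures exist, and the claims extend from polynomials to continuous $f$. Taking $P$ of rank one gives existence for every $\omega$. The limit of $\tau(f)$ holds because $Y-XX^*$ has rank at most $2r$. Finally, a change of $o_P(1)$ in $P$ changes $f(Y)$ and $f(\widetilde Y)$ by $o_P(1)$ in norm.
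\end{proof}

\subsection*{The information function}

Polynomials are dense in $L^2(\mu_\omega+\nu)$. Hence the Riesz representation theorem turns \eqref{def-J} into
\begin{equation}\label{variational}
J(\omega)=\sup_f\bigl\{2(\mu_\omega(f)-\nu(f))-\var_{\mu_\omega}(f)\bigr\},
\end{equation}
where $f$ runs over the real polynomials. One may require $f(0)=0$.

Write $\nu=a\delta_0+\nu_1$, where $a=\max(0,1-1/c)$ is the mass at zero forced by the dimensions. For real $x$, the symbols $m(x)$ and $g(x)$ denote boundary values from the upper half-plane. The following proposition is proved in \ref{app-J}.

\begin{proposition}\label{p-J}
(i) If $\nu_1$ has no Lebesgue density, then $J(\omega)=\infty$ for all $\omega>0$. If it has a density $q$, then
\begin{equation}\label{J-formula}
1+J(\omega)=\int\frac{|1-\omega^2g(x)|^2}{1+c\omega^2x|m(x)|^2}\,q(x)\,dx
+a\Bigl(1+ac\omega^2\int\frac{q(x)}x\,dx\Bigr),
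\end{equation}
where the last term is absent if $a=0$.

(ii) We have $J(0)=0$, and $J(\omega)>0$ for $\omega>0$. Either $J=\infty$ on $(0,\infty)$, or $J$ is finite and continuous on $[0,\infty)$. The second case requires $\int xq(x)^3dx<\infty$.

(iii) If $J$ is finite, there are probability measures $\nu^{(k)}=a\delta_0+q_k(x)dx$ converging weakly to $\nu$ whose information functions satisfy $J^{(k)}(\omega_i)\to J(\omega_i)$ for $i\le r$. Each $q_k$ is smooth, positive on an interval $(\alpha_k,\lambda_+)$ with $\alpha_k>0$, and zero elsewhere.
\end{proposition}

The integrability condition in (ii) says that the singular values have a density in $L^3$. It is the familiar condition for a finite free Fisher information \cite{voiculescu}.

\section{The Estimation Algorithm}\label{s-algo}

\subsection*{Weighted localization functions}

We first extend \cite[Theorem 4]{hlmnv} to arbitrary weights on the eigenvectors. This shows where $J$ comes from.

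\begin{theorem}\label{th-weights}
In the uncorrelated case, let $f$ be real and continuous, with $\mu_{\omega_k}(f)>\nu(f)$ for every $k$. With probability tending to one, $\theta\mapsto b(\theta)^*f(Y)b(\theta)$ has a unique local maximum $\hat\varphi_k^f$ within distance $1/(DN)$ of $\varphi_k$. Moreover,
\[
n^{3/2}(\hat\varphi^f-\varphi)\toD\mathcal N\bigl(0,\diag(\sigma_k^2(f))\bigr),\qquad
\sigma_k^2(f)=\frac{6}{c^3D^2}\,\frac{\var_{\mu_{\omega_k}}(f)}{(\mu_{\omega_k}(f)-\nu(f))^2}.
\]
\end{theorem}

\begin{proof}
Summing geometric series gives
\begin{equation}\label{wide}
B^*B=I_r+O(\tfrac1N),\quad \frac{B^*B'}{N}=-\frac{\imath D}2I_r+O(\tfrac1N),\quad
\frac{B'^*\Pi^\perp B'}{N^2}\to\frac{D^2}{12}I_r .
\end{equation}
Proposition \ref{p-spec} applies with the isometries $B(B^*B)^{-1/2}$ and $S(S^*S)^{-1/2}$.

Let $\chi_k(h)=b(\varphi_k+h/N)^*f(Y)b(\varphi_k+h/N)$ and $d_k=\mu_{\omega_k}(f)-\nu(f)$. By \eqref{decomp} and Lemma \ref{l-inv}(i), $\chi_k$ converges in probability, in $C^2([-1/D,1/D])$, to
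\[
\nu(f)+d_k\Bigl|\int_0^1e^{-\imath Dht}dt\Bigr|^2=\nu(f)+d_k\int_{-1}^1(1-|t|)\cos(Dht)\,dt .
\]
This even function has a negative second derivative on the interval, equal to $-d_kD^2/6$ at zero. Uniqueness follows, and
$N(\hat\varphi_k^f-\varphi_k)=\chi_k'(0)/(d_kD^2/6+o_P(1))$.

Since $b(\varphi_k)^*f(Y)b(\varphi_k)$ is real, \eqref{wide} gives
\[
\chi_k'(0)=2N^{-1}\Re\bigl(b'(\varphi_k)^*\Pi^\perp f(Y)b(\varphi_k)\bigr)+O_P(1/N).
\]
Apply Lemma \ref{l-inv}(ii) to $Z=\Pi^\perp f(Y)B$ and to the matrices $N^{-1}\Pi^\perp b'(\varphi_k)e_k^*$. By Proposition \ref{p-spec}, $Z^*Z\toP\diag(\var_{\mu_{\omega_k}}f)$. Hence the variables $\sqrt N\chi_k'(0)$ converge to independent centered Gaussians with variances $D^2\var_{\mu_{\omega_k}}(f)/6$, and the result follows.
\end{proof}

\begin{remark}[Spike MUSIC]\label{r-spike}
In the setting of \cite{hlmnv}, the $r$ largest eigenvalues of $Y$ converge to the roots $\rho_k>\lambda_+$ of $\omega_k^2g(\rho_k)=1$, and the others stay below $\lambda_++o(1)$. With probability tending to one, Spike MUSIC is therefore $\hat\varphi^f$ for a continuous $f$ that vanishes near $[0,\lambda_+]$ and is positive at the $\rho_k$. On $(\lambda_+,\infty)$, the measure $\mu_{\omega_k}$ is a single atom at $\rho_k$. By \eqref{m-omega} its mass $\beta_k$ satisfies
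\[
\beta_k^{-1}=\frac{m'(\rho_k)}{m(\rho_k)^2}+c\omega_k^2\bigl(m(\rho_k)+\rho_km'(\rho_k)\bigr).
\]
Theorem \ref{th-weights} gives the variance $\sigma_k^2=6(\beta_k^{-1}-1)/(c^3D^2)$. This is \cite[Theorem 4]{hlmnv}, without its assumptions on the rates of convergence of $m_n$ and $S^*S$.
\end{remark}

\subsection*{Algorithm description}

By \eqref{variational}, the infimum of $\sigma_k^2(f)$ over $f$ is $\sigma_\star^2(\omega_k)$. The best weight depends on the source and on the unknown $\nu$. The algorithm below learns the weights from the data, and treats the angles jointly so as to allow correlated and closely spaced sources. Put $d=\lceil\log\log n\rceil$ and $\varepsilon=1/\log n$.

\emph{Step 1.} Let $\bar\varphi$ be a measurable maximizer of $\tr\Pi(\psi)Y$ over
\[
\Psi_n=\{\psi\in[0,\pi/D]^r:\ \psi_{k+1}-\psi_k\ge1/(N\log n)\text{ for all }k<r\}.
\]

\emph{Step 2.} For $j=1,\dots,d$, set
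\[
M_j(\psi)=\Pi^\perp(\psi)Y^jU(\psi),\qquad
\Delta_j(\psi)=U(\psi)^*Y^jU(\psi)-N^{-1}(\tr Y^j)I_r .
\]
Form $M=[M_1\cdots M_d]$ and $\Delta=[\Delta_1\cdots\Delta_d]^*$, and define the following functions of $\psi$:
\[
\Theta=(M^*M+\varepsilon I_{rd})^{-1}\Delta,\qquad \widehat J=\Delta^*\Theta,\qquad
\mathsf s=\bigl(\Re\tr E_k^*M\Theta\bigr)_{k=1}^r .
\]

\emph{Step 3.} Return
\begin{equation}\label{estimator}
\hat\varphi=\bar\varphi+N^{-1}H_{\bar\varphi}\bigl(\widehat J(\bar\varphi)\bigr)^{-1}\mathsf s(\bar\varphi),
\end{equation}
or $\bar\varphi$ if the matrix is singular. The result does not depend on the choice of the orthonormal basis $U(\bar\varphi)$.

\subsection*{First order analysis of the algorithm}

\begin{proposition}\label{p-first}
(i) $N(\bar\varphi-\varphi)\prec n^{-1/2}$.

(ii) For any real numbers $t_i<J(\omega_i)$, $\PP\bigl(\widehat J(\varphi)\succeq\diag(t_i)\bigr)\to1$.
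\end{proposition}

\begin{proof}
(i) Let $\cE_0=Y-N^{-1}(\tr Y)I_N-PP^*$. Expanding $Y$ and using Lemma \ref{l-haar} gives $\Delta_1=\Omega^2+O_\prec(n^{-1/2})$. By \eqref{decomp}, $\cE_0$ thus satisfies the bounds of Lemma \ref{l-inv}(i), with right side $n^{-1/2}$. For $n$ large $\varphi\in\Psi_n$, so the definition of $\bar\varphi$ and Lemma \ref{l-array}(ii) give
\[
\kappa\max_k\langle\bar\varphi_k-\varphi_k\rangle^2\le\|\Pi^\perp(\bar\varphi)P\|_F^2
\le\tr\bigl((\Pi(\bar\varphi)-\Pi)\cE_0\bigr).
\]
We have $\tr\Pi(\psi)\cE_0=\tr[(B(\psi)^*B(\psi))^{-1}B(\psi)^*\cE_0B(\psi)]$. On $\Psi_n$ the inverse has norm at most $C(\log n)^{2r}$, by Lemma \ref{l-array}(i). So the right side is $O_\prec(n^{-1/2})$, and $h=N(\bar\varphi-\varphi)\toP0$. Near $h=0$, the gradient in $h$ of $\tr\Pi(\psi)\cE_0$ is uniformly $O_\prec(n^{-1/2})$. The same inequality now gives $|h|^2\prec n^{-1/2}|h|$.

(ii) For any $rd\times r$ matrix $\Theta_0$, completing the square gives
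\[
\widehat J\succeq\Delta^*\Theta_0+\Theta_0^*\Delta-\Theta_0^*(M^*M+\varepsilon I)\Theta_0 .
\]
Fix real polynomials $f_i(x)=\sum_{j\ge1}f_{ij}x^j$, and let $\Theta_0$ have the blocks $\diag(f_{1j},\dots,f_{rj})$. The $i$th columns of $\Delta^*\Theta_0$ and $M\Theta_0$ are $\Delta(f_i)e_i$ and $\Pi^\perp f_i(Y)u_i$. By Proposition \ref{p-spec}, the right side converges in probability to
\[
\diag\bigl(2(\mu_{\omega_i}(f_i)-\nu(f_i))-\var_{\mu_{\omega_i}}(f_i)\bigr).
\]
It remains to choose the $f_i$ by \eqref{variational}.
\end{proof}

\section{Second Order Analysis of the Estimator}\label{s-clt}

When $J$ is finite, let $\mathbf J=\diag(J(\omega_i))$ and define the information matrix
\begin{equation}\label{def-I}
\cI_n=2c^3H(\mathbf J)=\frac{2c^3}{N^2}\,
\Re\Bigl[(B'^*\Pi^\perp B')\odot\bigl(B^+U\mathbf JU^*(B^+)^*\bigr)^\T\Bigr],
\end{equation}
where $\odot$ is the entrywise product. Since $\Omega^2\preceq C\mathbf J+o(1)$, Lemma \ref{l-array}(iii) shows that $\kappa I_r\preceq\cI_n\preceq CI_r$ for $n$ large.

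The following assumption is used only in part (ii) of the theorem and in its corollary.

\begin{assumption}\label{a-rate}
For some $\gamma\in(0,1/2]$, $n^\gamma(c_n-c)\to0$, and $n^\gamma(m_n(z)-m(z))\toP0$ for every $z$ of large enough modulus.
\end{assumption}

For $\gamma=1/2$, the condition on $m_n$ is Assumption 8 of \cite{hlmnv}, and the condition on $c_n$ appears in Corollary 2 of that paper. Our main result is as follows.

\begin{theorem}\label{th-main}
Let Assumptions \ref{a-dim}--\ref{a-signal} hold, and let $\hat\varphi$ be given by \eqref{estimator}.
\begin{enumerate}
\item[(i)] If $J$ is finite, there are random matrices $0\preceq C_n\preceq\cI_n^{-1}+o_P(1)$ such that
\[
\EE\,\phi\bigl(n^{3/2}(\hat\varphi-\varphi)\bigr)-\EE\,\phi\bigl(C_n^{1/2}\xi\bigr)\to0
\]
for every bounded Lipschitz $\phi$, where $\xi\sim\mathcal N(0,I_r)$ is independent of $C_n$.
\item[(ii)] If $J$ is finite and Assumption \ref{a-rate} holds, then
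\[
n^{3/2}\,\cI_n^{1/2}(\hat\varphi-\varphi)\toD\mathcal N(0,I_r).
\]
\item[(iii)] If $J$ is infinite, then $n^{3/2}(\hat\varphi-\varphi)\toP0$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
In the uncorrelated case, under the hypotheses of (ii),
\[
n^{3/2}(\hat\varphi-\varphi)\toD\mathcal N\bigl(0,\diag(\sigma_\star^2(\omega_k))\bigr).
\]
In the setting of Remark \ref{r-spike}, the variance $\sigma_k^2$ of Spike MUSIC satisfies
\begin{equation}\label{gap}
\frac1{\sigma_\star^2(\omega_k)}-\frac1{\sigma_k^2}=\frac{c^3D^2}6\int_{[0,\lambda_+]}
\Bigl(\frac{d\nu}{d\mu_{\omega_k}}-\frac1{1-\beta_k}\Bigr)^2d\mu_{\omega_k}\ \ge0 .
\end{equation}
For Gaussian noise and every $\omega>0$,
\[
J(\omega)=\frac{\omega^4}{c(1+\omega^2)},\qquad
\sigma_\star^2(\omega)=\frac6{c^2D^2}\,\frac{\omega^2+1}{\omega^4}.
\]
\end{corollary}

\begin{proof}
By \eqref{wide}, $B^+U$ is asymptotically unitary, and $B^+U\Omega^2U^*(B^+)^*=S^*S$. Hence $\cI_n\to\diag(c^3D^2J(\omega_k)/6)$. Expanding the square shows that the integral in \eqref{gap} equals $J(\omega_k)-\beta_k/(1-\beta_k)$. The Gaussian value of $J$ is computed at the end of \ref{app-score}.
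\end{proof}

\begin{remark}[Size of the gain]
For Gaussian noise, the variance \eqref{spike-gauss} is multiplied by $1-c/\omega^4$, and the threshold disappears. For other noises even the rate can improve. If $XX^*=I_N$, then $\nu=\delta_1$ and $J=\infty$, so our error is $o_P(n^{-3/2})$. Spike MUSIC then has the positive variance $6\omega_k^2/(cD(\rho_k-1))^2$.
\end{remark}

\begin{remark}
Assumption \ref{a-rate} cannot simply be dropped from (ii). Approximate $\nu$ by finitely supported measures, for which $J=\infty$, and let the approximation improve slowly with $n$. By (iii), this produces a noise with limit $\nu$ for which the error is $o_P(n^{-3/2})$.
\end{remark}

\subsection*{Proof of Theorem \ref{th-main}}

We work on an event of probability tending to one on which $\|Y\|\le C$. Note that $C^{d}$, $d$ and $1/\varepsilon$ are all $n^{o(1)}$. By Proposition \ref{p-first}(ii) and Lemma \ref{l-array}(iii), we may also assume that $H(\widehat J)\succeq\kappa I_r$.

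\subsubsection*{Linearization.}
Let $\psi=\varphi+h/N$. Since $E_k(\psi)^*U(\psi)=0$, the decomposition \eqref{decomp} gives
\[
E_k(\psi)^*M_j(\psi)=E_k(\psi)^*U\,\Delta_j\,U^*U(\psi)+E_k(\psi)^*\cE(x^j)U(\psi).
\]
By \eqref{gauge}, $U^*U(\psi)=I_r+O(|h|)$ and
\[
E_k(\psi)^*U=E_k(\psi)^*(U-U(\psi))=-\sum_lh_lE_k^*E_l+O(|h|^2).
\]
The term containing $\cE(x^j)$ equals $E_k^*M_j$ at $h=0$. By Lemma \ref{l-inv}(i), this term and its gradient in $h$ are $O_\prec(n^{-1/2})$, uniformly for small $h$ and $j\le d$.

Now take $h=N(\bar\varphi-\varphi)\prec n^{-1/2}$. We obtain
\[
E_k(\bar\varphi)^*M_j(\bar\varphi)=E_k^*M_j-\sum_lh_lE_k^*E_l\Delta_j+O_\prec(n^{-1}),
\]
and both sides are $O_\prec(n^{-1/2})$. The matrices $M$, $\Delta$, $\Theta$ and $\widehat J$ have norms and Lipschitz constants in $h$ at most $n^{o(1)}$. Multiply by the $j$th block of $\Theta(\bar\varphi)$, sum over $j$, and take the real part of the trace. This gives
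\[
\mathsf s(\bar\varphi)=\mathsf s-H(\widehat J)h+O_\prec(n^{-1}).
\]
Also $H_{\bar\varphi}(\widehat J(\bar\varphi))=H(\widehat J)+O_\prec(n^{-1/2})$. Substitution in \eqref{estimator} yields
\begin{equation}\label{linear}
N(\hat\varphi-\varphi)=H(\widehat J)^{-1}\mathsf s+O_\prec(n^{-1}).
\end{equation}

\subsubsection*{Proof of (i) and (iii).}
Let $Z=M\Theta$ and $\widehat K=Z^*Z$. Then $\widehat J=\widehat K+\varepsilon\Theta^*\Theta\succeq\widehat K$. Replacing $Y$ by $WYW^*$ with $W\in\mathcal G$ replaces $Z$ by $WZ$ and leaves $(\widehat J,\widehat K)$ unchanged. By Lemma \ref{l-inv}(ii) and \eqref{linear}, $n^{3/2}(\hat\varphi-\varphi)$ is, up to $o_P(1)$, conditionally centered Gaussian with covariance
\[
C_n=\frac1{2c^3}H(\widehat J)^{-1}H(\widehat K)H(\widehat J)^{-1}\preceq\bigl(2c^3H(\widehat J)\bigr)^{-1}.
\]
If $J$ is finite, Proposition \ref{p-first}(ii) gives $\widehat J\succeq\mathbf J-o_P(1)$, and (i) follows. If $J$ is infinite, it gives $\widehat J\succeq t\Omega^2-o_P(1)$ for every $t>0$. Then $C_n\toP0$ by Lemma \ref{l-array}(iii), which proves (iii).

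\subsubsection*{Proof of (ii).}
It is enough to show that $\widehat J$ and $\widehat K$ both converge to $\mathbf J$.

For $R$ large, $m_n-m$ is analytic and bounded by one on $\{|z|\ge R/2\}\cup\{\infty\}$. By Assumption \ref{a-rate} and Fubini's theorem, with probability tending to one, $|m_n-m|\le n^{-\gamma}$ on three quarters of the circle $|z|=R/2$. The Poisson kernel of this circle, seen from a point with $|z|=R$, is at least $1/3$. As $\log|m_n-m|$ is subharmonic, we get $|m_n-m|\le n^{-\gamma/4}$ on $|z|=R$.

Write $\mu_{i,n}=\mu_{\omega_{i,n}}$. Cauchy's formula, \eqref{resolvent} and the bound $|\tau(x^j)-\nu_n(x^j)|\le C^j/N$ now give, uniformly in $j\le2d$,
\[
U^*Y^jU=\diag(\mu_{i,n}(x^j))+O_\prec(n^{-\gamma/4}),\qquad \tau(x^j)=\nu(x^j)+O_\prec(n^{-\gamma/4}).
\]
These quantities determine $\Delta$ and the blocks $M_j^*M_l=U^*Y^{j+l}U-U^*Y^jU\,U^*Y^lU$. Therefore $\widehat J=\diag(J_{i,n})+o_P(1)$ and $\widehat K=\diag(K_{i,n})+o_P(1)$, with the following deterministic entries. Setting $f_t(x)=\sum_{j=1}^dt_jx^j$,
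\[
J_{i,n}=\max_{t\in\RR^d}\bigl\{2(\mu_{i,n}(f_t)-\nu(f_t))-\var_{\mu_{i,n}}(f_t)-\varepsilon|t|^2\bigr\},
\]
and $K_{i,n}=J_{i,n}-\varepsilon|t^\circ|^2$, where $t^\circ$ is the maximizer.

By \eqref{variational}, $J_{i,n}+\varepsilon|t^\circ|^2\le J(\omega_{i,n})$, and the right side tends to $J(\omega_i)$ by Proposition \ref{p-J}(ii). By Proposition \ref{p-first}(ii), $\liminf J_{i,n}\ge J(\omega_i)$. Hence $J_{i,n}\to J(\omega_i)$ and $\varepsilon|t^\circ|^2\to0$. \qed

\section{Optimality of the Estimator}\label{s-lower}

In this section the angles stay at distance at least $\kappa/N$ from $0$ and $\pi/D$. For $L>0$, let $\mathcal N_n(L)$ be the set of parameters $(\psi,S_1)$ such that
\[
|\psi-\varphi|\le Ln^{-3/2},\qquad \|S_1^*S_1-S^*S\|\le Ln^{-1/2}.
\]
Fix a real $r\times r$ matrix $\Gamma\succeq0$ and put $|x|_\Gamma^2=x^\T\Gamma x$. The local risk of an estimator $\check\varphi=\check\varphi(\Sigma)$ is
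\[
\mathcal R_{n,L}(\check\varphi)=\sup_{(\psi,S_1)\in\mathcal N_n(L)}
\EE_{\psi,S_1}\min\bigl(L,\ n^3|\check\varphi-\psi|_\Gamma^2\bigr).
\]
The competing estimators may depend on the law of the noise and on the center $(\varphi,S)$.

If $X$ has a $C^1$ density $p_n$ on $\CC^{N\times n}$, define its score $\Xi=\Xi(X)$ by
\[
d\log p_n(X)=-2n\,\Re\tr(\Xi^*dX).
\]
We call the noise \emph{regular} if, for some compactly supported real $C^1$ function $\Lambda$,
\begin{equation}\label{regular}
\EE\|\Xi-\Lambda(XX^*)X\|_F^2=o(n).
\end{equation}
A density proportional to $\exp(-n\tr\mathcal V(XX^*))$, with $\mathcal V$ of class $C^2$, has $\Xi=\mathcal V'(XX^*)X$. It is regular as soon as the eigenvalues above some fixed level contribute $o(n)$ to $\EE\|\Xi\|_F^2$. In particular, Gaussian noise is regular.

\begin{theorem}\label{th-minimax}
Let Assumptions \ref{a-dim}--\ref{a-signal} hold, with $J$ finite.
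\begin{enumerate}
\item[(i)] For every $L$, $\ \limsup_n\bigl(\mathcal R_{n,L}(\hat\varphi)-\tr\Gamma\cI_n^{-1}\bigr)\le0$.
\item[(ii)] If the noise is regular, then
\begin{equation}\label{lower}
\lim_{L\to\infty}\liminf_{n\to\infty}\Bigl(\inf_{\check\varphi}\mathcal R_{n,L}(\check\varphi)-\tr\Gamma\cI_n^{-1}\Bigr)\ge0 .
\end{equation}
\item[(iii)] Whatever $\nu$ is, there is a noise satisfying Assumption \ref{a-noise} with this same $\nu$, and with $\|XX^*\|\toP\lambda_+$, for which \eqref{lower} holds.
\end{enumerate}
\end{theorem}

Thus $\cI_n^{-1}$ is the optimal covariance for each regular noise. It is also the optimal covariance in the worst case over all noises with limit $\nu$. We do not claim that the noise in (iii) satisfies Assumption \ref{a-rate}.

The lower bound uses random signals. Until the end of this section, $V$ has independent $\mathcal{CN}(0,1/n)$ entries, is independent of $X$, and $\Sigma=X+U\Omega V^*$. Given continuous compactly supported real functions $\eta_1,\dots,\eta_r$, let $Z$ be the matrix with columns
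\begin{equation}\label{def-Z}
z_i=\omega_{i,n}\Xi v_i+\eta_i(Y)\Sigma\,\bigl(\omega_{i,n}\Xi^*u_i-v_i\bigr).
\end{equation}
By left invariance, the law of $(Z^*Z,U^*Z)$ does not depend on the isometry $U$. The key estimate, proved in \ref{app-score}, is the following.

\begin{proposition}\label{p-score}
If the noise is regular, then $J$ is finite, and the functions $\eta_i$ can be chosen so that
\begin{equation}\label{key}
\EE Z^*Z\to c^2\mathbf J,\qquad \EE\|U^*Z\|^2\to0 .
\end{equation}
\end{proposition}

\subsection*{Proof of Theorem \ref{th-minimax}}

\subsubsection*{Proof of (i).}
Any sequence of parameters in $\mathcal N_n(L)$ satisfies Assumption \ref{a-signal}. Along it, $PP^*$ and $N^{-1}\partial_k\Pi$ differ by $o(1)$ from their values at the center. The limits $\omega_i$ are therefore unchanged, and the information matrix is $\cI_n+o(1)$. Apply Theorem \ref{th-main}(i), with $\phi(x)=\min(L,|x|_\Gamma^2)$, to a sequence that nearly attains the supremum.

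\subsubsection*{Proof of (ii).}
We use only the following facts: $p_n$ is $C^1$, $\EE\|\Xi\|^2<\infty$, and \eqref{key} holds for some functions $\eta_i$, which may depend on $n$.

Fix $\ell\ge1$. Let $h$ be independent of $(X,V)$, with density $\varrho(h)=\prod_k\ell^{-1}\cos^2(\pi h_k/2\ell)$ on $[-\ell,\ell]^r$. Put
\[
\psi=\varphi+n^{-3/2}h,\qquad U_h=U(\psi),\qquad \Sigma=X+U_h\Omega V^*.
\]
Given $(h,V)$, this is the model \eqref{model} with angles $\psi$ and $S_1^*=B(\psi)^+U_h\Omega V^*$. We have $\EE\|V^*V-I_r\|_F^2=r^2/n$. Hence, when $L$ is large compared with $\ell$,
\begin{equation}\label{outside}
\PP\bigl((\psi,S_1)\notin\mathcal N_n(L)\bigr)\le C/L^2 .
\end{equation}

The joint density of $(h,V,\Sigma)$ is proportional to
\[
\varrho(h)\,e^{-n\|V\|_F^2}\,p_n(\Sigma-U_h\Omega V^*).
\]
Let $u_i$ now denote the columns of $U_h$, and use them in \eqref{def-Z}. Write $\dot U_k=\partial U_h/\partial h_k$, with columns $\dot u_{ik}$. The logarithmic derivative of the joint density in $h_k$ is
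\[
\frac{\partial\log\varrho}{\partial h_k}+2n\,\Re\sum_i\omega_{i,n}\,\dot u_{ik}^*\,\Xi v_i .
\]
Its logarithmic derivative in $V$, in the direction $\delta v_i=\Sigma^*\eta_i(Y)\dot u_{ik}$, is
\[
2n\,\Re\sum_i\dot u_{ik}^*\,\eta_i(Y)\Sigma\,(\omega_{i,n}\Xi^*u_i-v_i).
\]
This direction depends only on $(h,\Sigma)$. Integration by parts in $V$ shows that the last expression is orthogonal to every bounded function of $(h,\Sigma)$. The sum of the two derivatives is
\[
\mathcal S_k=\frac{\partial\log\varrho}{\partial h_k}+2n\,\Re\tr(\dot U_k^*Z).
\]
For any bounded $\check h=\check h(\Sigma)$, integration by parts in $h$ now gives $\EE(\check h-h)\mathcal S^\T=I_r$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{vantrees}
\EE(\check h-h)(\check h-h)^\T\succeq(\EE\,\mathcal S\mathcal S^\T)^{-1}.
\end{equation}

We bound $\EE\,\mathcal S\mathcal S^\T$. For a unit vector $x\in\RR^r$, put $\dot U=\sum_kx_k\dot U_k$. By \eqref{gauge},
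\[
\dot U=c_nn^{-1/2}\Bigl(\sum_kx_kE_k+O(\ell n^{-1/2})\Bigr),\qquad \Pi(\psi)\dot U=O(\ell/n).
\]
The component $\Pi(\psi)\dot U$ contributes $O(\ell)\|U_h^*Z\|$ to $x^\T\mathcal S$, and this tends to zero in $L^2$ by \eqref{key}. Let $\dot U_\perp=\Pi^\perp(\psi)\dot U$. Given $h$, the law of $Z$ is invariant under the unitary matrices that fix $U_h$. Averaging over them gives
\[
\EE\bigl[(2n\Re\tr\dot U_\perp^*Z)^2\mid h\bigr]
\le\frac{2n^2}{N-r}\tr\bigl(\dot U_\perp^*\dot U_\perp\,\EE Z^*Z\bigr)=x^\T\cI_nx+o(1).
\]
The term coming from $\varrho$ has $L^2$ norm $\pi/\ell$. Hence $\EE\,\mathcal S\mathcal S^\T\preceq\cI_n+(C/\ell+o(1))I_r$, and \eqref{vantrees} yields
\[
\EE|\check h-h|_\Gamma^2\ge\tr\Gamma\cI_n^{-1}-C/\ell-o(1),
\]
uniformly in $\check h$.

Given any estimator $\check\varphi$, let $\check h$ be a projection of $n^{3/2}(\check\varphi-\varphi)$ on $[-\ell,\ell]^r$ for the seminorm $|\cdot|_\Gamma$. Then $|\check h-h|_\Gamma^2\le\min(C\ell^2,n^3|\check\varphi-\psi|_\Gamma^2)$. For $L$ large compared with $\ell^2$, \eqref{outside} gives
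\[
\mathcal R_{n,L}(\check\varphi)\ge\tr\Gamma\cI_n^{-1}-C/\ell-C\ell^2/L^2-o(1).
\]
Letting $n$, then $L$, then $\ell$ tend to infinity proves \eqref{lower}.

\subsubsection*{Proof of (iii).}
Fix one of the measures $\nu^{(k)}$ of Proposition \ref{p-J}(iii). We construct a regular noise with this limit. Let $N_0=\min(N,n)$, $\bar q=q_k/(1-a)$, $I_k=[\alpha_k,\lambda_+]$, and
\[
\mathcal V(x)=2\int\log|x-y|\,\bar q(y)\,dy+\dist(x,I_k)^4 .
\]
Consider the probability density on $\RR^{N_0}$ proportional to
\begin{equation}\label{gas}
\prod_{i<j}(x_i-x_j)^2\prod_je^{-N_0\mathcal V(x_j)}.
\end{equation}
We use the following result \cite[Theorem 1.1 and Proposition 2.1]{bg}. Suppose that $\mathcal V$ is continuous, that $\liminf_{|x|\to\infty}\mathcal V(x)/(2\log|x|)>1$, and that $\mathcal V(x)-2\int\log|x-y|\bar q(y)dy$ is minimal exactly on the interval supporting $\bar q$. Then, under \eqref{gas}, the empirical measure converges to $\bar q$, and all the points lie in any given neighborhood of that interval with probability tending to one. Our $\mathcal V$ satisfies these hypotheses.

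Choose a smooth $\vartheta$ with values in $[0,1]$, equal to one near $I_k$ and compactly supported in $(0,\lambda_++1/k)$. If $x_1,\dots,x_{N_0}$ are the squared singular values of $X$, set
\[
p_n(X)\propto\prod_j\vartheta(x_j)^2\,x_j^{-|N-n|}\,e^{-N_0\mathcal V(x_j)} .
\]
This density is bi-unitarily invariant and $C^1$. The Jacobian of the singular value decomposition is proportional to $\prod_{i<j}(x_i-x_j)^2\prod_jx_j^{|N-n|}$. So the law of $(x_j)$ is \eqref{gas} reweighted by $\prod_j\vartheta(x_j)^2$. This weight lies in $[0,1]$ and equals one with probability tending to one. Hence Assumption \ref{a-noise} holds with limit $\nu^{(k)}$.

The score is $\Xi=\Lambda_n(XX^*)X$, where on the nonzero spectrum
\[
\Lambda_n(x)=\frac{N_0}n\mathcal V'(x)+\frac{|N-n|}{nx}-\frac{2\vartheta'(x)}{n\vartheta(x)} .
\]
The weight $\vartheta(x_j)^2$ cancels the denominator in $\EE(\vartheta'/\vartheta)(x_j)^2$, which is therefore bounded. Thus \eqref{regular} holds with $\Lambda(x)=\min(c,1)\mathcal V'(x)+|1-c|/x$ on the support of $\vartheta$.

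By Proposition \ref{p-score}, the $k$th noise satisfies \eqref{key} with $J^{(k)}$ in place of $J$. Choose $n_1<n_2<\cdots$ so that two conditions hold for the $k$th noise whenever $n\ge n_k$. First, both errors in \eqref{key} are at most $1/k$. Second, the L\'evy distance from $\nu_n$ to $\nu^{(k)}$ exceeds $1/k$ with probability at most $1/k$. Use the $k$th noise for $n_k\le n<n_{k+1}$. The resulting sequence has limit $\nu$, satisfies $\|XX^*\|\toP\lambda_+$, and satisfies \eqref{key} because $J^{(k)}(\omega_i)\to J(\omega_i)$. The proof of (ii) applies to it. \qed

\appendix

\section{Proof of Lemma \ref{l-array}}\label{app-array}

We use localized interpolating polynomials, in the manner of Li and Liao \cite{ll}. Let $\theta_0,\dots,\theta_p\in[0,\pi/D]$ with $p\le2r$. Let $n_j$ be the largest integer such that $n_j\le N/(4r)$ and $n_jD|\theta_j-\theta_0|\le\pi$. Then $n_j\ge1$ and $|e^{-\imath Dn_j(\theta_0-\theta_j)}-1|\ge\kappa\langle\theta_j-\theta_0\rangle$. The function
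\[
t(\theta)=\frac1N\sum_{0\le\ell<N/2}e^{-\imath D\ell(\theta-\theta_0)}\ \prod_{j=1}^p\frac{e^{-\imath Dn_j(\theta-\theta_j)}-1}2
\]
is a polynomial in $e^{-\imath D\theta}$ of degree less than $N$. So $t(\theta)=x^*b(\theta)$ for some $x\in\CC^N$, and $\|x\|\le1$ by Parseval's identity. It vanishes at $\theta_1,\dots,\theta_p$, counted with multiplicity, and $|t(\theta_0)|\ge\kappa\prod_j\langle\theta_j-\theta_0\rangle$. If $\theta_1=\theta_0$, then $|t'(\theta_0)|\ge\kappa N\prod_{j\ge2}\langle\theta_j-\theta_0\rangle$.

(i) Take $\theta_0=\psi_k$ and zeros at the $\psi_l$, $l\ne k$. For $y\in\CC^r$, we get $\|B(\psi)y\|\ge|x^*B(\psi)y|=|t(\psi_k)||y_k|$.

(ii) Take $\theta_0=\varphi_k$ and zeros at all the $\psi_j$ and at the $\varphi_l$, $l\ne k$. Then $x^*\Pi^\perp(\psi)P=x^*P=t(\varphi_k)(Se_k)^*$, so that
\[
\|\Pi^\perp(\psi)P\|\ge\kappa\prod_j\langle\psi_j-\varphi_k\rangle\qquad\text{for every }k.
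\]
Choose $\delta\in(0,1]$ with $N|\varphi_k-\varphi_l|\ge3\delta$ for $k\ne l$. If some $\varphi_k$ has no $\psi_j$ within distance $\delta/N$, its product is at least $\delta^r$. Otherwise each $\varphi_k$ has exactly one such point. By the ordering this point is $\psi_k$, and the product is at least $\delta^{r-1}\langle\psi_k-\varphi_k\rangle$.

(iii) For $h\in\RR^r$, $h^\T H(\Omega^2)h=N^{-2}\|\Pi^\perp B'\diag(h)S^*\|_F^2$. Take $\theta_0=\theta_1=\varphi_k$ and double zeros at the other $\varphi_l$. Then $x^*\Pi^\perp B'\diag(h)S^*=t'(\varphi_k)h_k(Se_k)^*$, whose norm is at least $\kappa N|h_k|$. \qed

\section{Proof of Proposition \ref{p-J}}\label{app-J}

We use standard facts on the Stieltjes transform of a nonzero finite positive measure \cite[Chapter 11]{simon}. Its boundary values exist and are finite and nonzero almost everywhere. Their imaginary part is $\pi$ times the density of the absolutely continuous part. The singular part is carried by the set where the imaginary part tends to infinity.

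\subsubsection*{Proof of (i).}
Let $\omega>0$, and let $q$ be the density of the absolutely continuous part of $\nu$. For $x>0$ we have $\Im\tilde m=c\,\Im m$, so \eqref{m-omega} gives
\begin{equation}\label{w}
\Im m_\omega(x)=\frac{\pi q(x)}{w(x)}\quad\text{a.e.},\qquad
w=\frac{|1-\omega^2g|^2}{1+c\omega^2x|m|^2}.
\end{equation}
Also $g<0$ on the negative axis, and
\begin{equation}\label{atom}
\mu_\omega(\{0\})=\lim_{t\downarrow0}\frac{t\,m(-t)}{1-\omega^2g(-t)} .
\end{equation}
If $\nu(\{0\})=0$, this vanishes. Otherwise $g(-t)\to g(0^-)=-\nu(\{0\})\int x^{-1}d\tilde\nu$, and $\mu_\omega(\{0\})=\nu(\{0\})/(1-\omega^2g(0^-))$. When $\nu_1$ has a density, \eqref{w} and \eqref{atom} give \eqref{J-formula}.

If $\nu_1$ has an atom at zero, so do $\nu$ and $\tilde\nu$. Then $\mu_\omega(\{0\})=0$ and $J(\omega)=\infty$. Next, we have $1/m_\omega=1/m-\omega^2(czm-1+c)$. So at any $x>0$ where $|m(x+\imath t)|\to\infty$, we have $m_\omega(x+\imath t)\to0$. These points form a $\mu_\omega$-null set which carries the singular part of $\nu$ on $(0,\infty)$. If that part is nonzero, then $J(\omega)=\infty$.

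\subsubsection*{Proof of (ii).}
We have $\mu_0=\nu$. Expanding \eqref{m-omega} at infinity shows that the mean of $\mu_\omega$ exceeds that of $\nu$ by $\omega^2$, so $J(\omega)>0$ for $\omega>0$.

Assume that $\nu_1=q\,dx$, and let $m_1$ be its Stieltjes transform. Then $m=m_1$ if $c\le1$, and $\tilde m=cm_1$ if $c\ge1$. Put
\[
\Phi=1+x|m_1|^2+\mathbf 1_{c<1}\min(|m_1|^2,1/x).
\]
For $c\ge1$ we use $w\le2+2\omega^2x|\tilde m|^2/c$. For $c<1$ we use
\begin{equation}\label{num}
1-\omega^2g=1-c\omega^2xm^2+(1-c)\omega^2m .
\end{equation}
In both cases $w\le C\Phi$, with $C$ independent of $q$ and uniform for bounded $\omega$.

Conversely, suppose that $J(\omega)<\infty$ for one $\omega>0$. We show that $\int\Phi q<\infty$. We have $|m|\ge\pi q$ and $|\tilde m|\ge c\pi q$. Where $xq^2$ exceeds a suitable constant, $\omega^2|g|\ge2$ and $c\omega^2x|m|^2\ge1$, so $w\ge\omega^2x|\tilde m|^2/(8c)\ge\kappa xq^2$. Hence $\int xq^3<\infty$. Equivalently, $s\mapsto|s|q(s^2)$ belongs to $L^3(\RR)$. The Stieltjes transform of this function is $sm_1(s^2)$, and its boundary values are in $L^3$ by M.~Riesz's theorem. H\"older's inequality gives $\int x|m_1|^2q<\infty$. For $c<1$, \eqref{num} also gives
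\[
\frac{(1-c)^2\omega^4|m|^2}{1+c\omega^2x|m|^2}\le2w+2(1+c\omega^2x|m|^2),
\]
which controls the last term of $\Phi$.

If $a>0$, then $\int q/x<\infty$ by \eqref{J-formula}. Finiteness and continuity of $J$ on $[0,\infty)$ now follow by dominated convergence.

\subsubsection*{Proof of (iii).}
We first move the support away from zero. Let $\vartheta_\delta$ equal $0$ on $[0,\delta]$ and $1$ on $[2\delta,\infty)$, and be affine in between. For $x,y\ge0$,
\[
0\le\frac{\vartheta_\delta(y)-\vartheta_\delta(x)}{y-x}\le\frac{C\delta}{(x+\delta)(y+\delta)} .
\]
The Stieltjes transform of $\vartheta_\delta q$ thus has boundary values $\vartheta_\delta m_1+e_\delta$, where $|e_\delta(x)|\le C\delta\,m_1(-\delta)/(x+\delta)$. In particular $e_\delta(x)\to0$ for $x>0$ as $\delta\downarrow0$, and
\begin{equation}\label{e-delta}
\int xe_\delta^2q\le C\delta^2m_1(-\delta)^3,\qquad \int e_\delta^2q\le C\delta\,m_1(-\delta)^3 .
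\end{equation}
For every $t>0$, H\"older's inequality gives
\[
m_1(-\delta)\le(2/\delta)^{2/3}\Bigl(\int_0^txq^3\Bigr)^{1/3}+\frac1t .
\]
So $m_1(-\delta)=o(\delta^{-2/3})$, and the first integral in \eqref{e-delta} tends to zero.

If $c<1$, then $\int\Phi q<\infty$ implies $\int\min(q^3,q/x)<\infty$. Hence $q=q_{\rm I}+q_{\rm II}$, with nonnegative terms such that $q_{\rm I}\in L^3$ and $\int q_{\rm II}/x<\infty$. Now
\[
m_1(-\delta)\le C\delta^{-1/3}\Bigl(\int_0^tq_{\rm I}^3\Bigr)^{1/3}+\frac1t+\int\frac{q_{\rm II}}x .
\]
So $m_1(-\delta)=o(\delta^{-1/3})$, and the second integral in \eqref{e-delta} also tends to zero.

Let $q_\delta$ be $\vartheta_\delta q$ rescaled to have mass $1-a$, and let $w_\delta$ be the corresponding function \eqref{w}. Then $w_\delta q_\delta\to wq$ almost everywhere, and
\[
w_\delta q_\delta\le C\bigl(\Phi+xe_\delta^2+\mathbf 1_{c<1}e_\delta^2\bigr)q .
\]
The right side converges in $L^1$, so $\int w_\delta q_\delta\to\int wq$. The last term of \eqref{J-formula} converges too.

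Finally fix $\delta$. The function $q_\delta$ belongs to $L^3([\delta,\lambda_+])$. Approximate it in $L^3$ by smooth functions of the same mass, positive on $(\delta,\lambda_+)$ and zero elsewhere. The boundary values of their Stieltjes transforms converge in $L^3$, and along a subsequence everything converges almost everywhere. On $[\delta,\lambda_+]$ we have $w\le C(1+|m_1|^2)$, so the integrands in \eqref{J-formula} are again dominated by a sequence that converges in $L^1$. A diagonal choice concludes the proof. \qed

\section{Proof of Proposition \ref{p-score}}\label{app-score}

\subsubsection*{The loop equation.}
Let $Q=(XX^*-z)^{-1}$ with $z\notin[0,\infty)$. The Wirtinger derivatives satisfy
\[
\frac{\partial p_n}{\partial X_{ij}}=-n\,p_n\,\overline{\Xi_{ij}},\qquad
\frac{\partial(QX)_{ij}}{\partial X_{ij}}=-z\,Q_{ii}\,[(X^*X-z)^{-1}]_{jj}.
\]
Integration by parts gives $N^{-1}\EE\tr(\Xi^*QX)=-\EE g_n(z)$. By \eqref{regular}, in the limit
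\begin{equation}\label{loop}
\int\frac{y\Lambda(y)}{y-z}\,\nu(dy)=-g(z).
\end{equation}
Define the continuous functions
\[
T(x)=\int\frac{x\Lambda(x)-y\Lambda(y)}{x-y}\,\nu(dy),\qquad
\widetilde T(x)=\int\frac{x\Lambda(x)-y\Lambda(y)}{x-y}\,\tilde\nu(dy).
\]
Let $x>0$, $z=x+\imath t$ and $t\downarrow0$. By \eqref{loop},
\[
-g(z)-x\Lambda(x)m(z)=\int\frac{y\Lambda(y)-x\Lambda(x)}{y-z}\,\nu(dy),
\]
which stays bounded. Since $g=czm^2-(1-c)m$, the quantity $m(z)$ stays bounded as well. Thus $\nu$ is absolutely continuous on $(0,\infty)$. Let $m$ now stand for any limit point of $m(x+\imath t)$, with the associated values $\tilde m$ and $g$. Dominated convergence gives
\begin{equation}\label{TT}
T=-g-x\Lambda m,\qquad \widetilde T=-cg-x\Lambda\tilde m .
\end{equation}
If $\Im m>0$, the imaginary part of the first identity gives $\Lambda=-\Re(cm+\tilde m)$. As $\Im\tilde m=c\,\Im m$, this reads $\Lambda=-(c\overline m+\tilde m)=-(cm+\overline{\tilde m})$. Consequently
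\begin{equation}\label{bulk}
T=cx|m|^2,\quad \widetilde T=x|\tilde m|^2,\quad
x\Lambda^2=c^2x|m|^2+x|\tilde m|^2+2c\,\Re g .
\end{equation}

\subsubsection*{Choice of $\eta$.}
Fix $i$ and write $\omega=\omega_i$. If $\omega=0$, take $\eta_i=0$ and $F_i=0$ in what follows. Assume $\omega>0$.

Let $\mathcal K$ be the closed support of the restriction of $\nu$ to $(0,\infty)$. Let $\mathcal O$ be the set of roots of $\omega^2g=1$ in $(0,\infty)\setminus\mathcal K$. Since $g$ is meromorphic off $\mathcal K$ and vanishes at infinity, $\mathcal O$ is bounded and can accumulate only on $\mathcal K$. By \eqref{m-omega}, $\mu_\omega$ and $\tilde\mu_\omega$ are carried by $\mathcal K\cup\mathcal O\cup\{0\}$.

By \eqref{bulk} and continuity, $T\ge0$ on $\mathcal K$. So $1+\omega^2T$ vanishes at only finitely many points of the compact set $\mathcal K\cup\mathcal O$, and these are isolated points belonging to $\mathcal O$. At such a point \eqref{TT} gives $0=1+\omega^2T=-\omega^2x\Lambda m$ with $m\ne0$, so $\Lambda=0$. Hence there is a continuous compactly supported $\eta=\eta_i$ such that
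\begin{equation}\label{eta}
(1+\omega^2T)\,\eta=\omega\Lambda\quad\text{on }\mathcal K\cup\mathcal O .
\end{equation}
Set $F=F_i=\omega x\eta\Lambda-\omega^2\widetilde T$. We claim that
\begin{equation}\label{RN}
\nu=(1-F/c)\,\mu_\omega .
\end{equation}
We check this on the three parts of $\mu_\omega$.

\emph{Absolutely continuous part.} Where $\Im m>0$, \eqref{bulk} and \eqref{eta} give
\[
F=\frac{c^2\omega^2x|m|^2+2c\omega^2\Re g-c\omega^4|g|^2}{1+c\omega^2x|m|^2}=c(1-w).
\]
This agrees with \eqref{w}.

\emph{Singular part on $(0,\infty)$.} At almost every point for this part, $|m_\omega(x+\imath t)|\to\infty$. As $m$ stays bounded, $\omega^2g=1$ at such a point. Then \eqref{TT} and \eqref{eta} give $\omega x\eta\Lambda=-\Lambda/m$ and $-\omega^2\widetilde T=c+\Lambda/m$. So $F=c$, and neither side of \eqref{RN} has a singular part on $(0,\infty)$.

\emph{The point zero.} If $\nu(\{0\})=0$, then $\mu_\omega(\{0\})=0$ by \eqref{atom}. Suppose $\nu(\{0\})>0$. By \eqref{loop}, $g(0^-)=-\int_{y>0}\Lambda\,d\nu$ is finite, which forces $\tilde\nu(\{0\})=0$. Hence $\widetilde T(0)=-cg(0^-)$ and $1-F(0)/c=1-\omega^2g(0^-)$. This agrees with \eqref{atom}.

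The claim is proved. It implies
\begin{equation}\label{F-moments}
\mu_\omega(F)=0,\qquad \mu_\omega(F^2)=c^2J(\omega)<\infty .
\end{equation}

\subsubsection*{Asymptotics of $Z$.}
The matrix $\Xi_0=\Xi-\Lambda(XX^*)X$ is bi-unitarily invariant and independent of $V$. So $\EE\|\Xi_0v_i\|^2+\EE\|\Xi_0^*u_i\|^2\to0$ by \eqref{regular}. As $\|\eta_i(Y)\Sigma\|\le C$, we may replace $\Xi$ by $\Lambda(XX^*)X$ in \eqref{def-Z}. After this replacement $\|Z\|\le C(1+\|V\|)$, and it suffices to prove that $Z^*Z\toP c^2\mathbf J$ and $U^*Z\toP0$. The matrix $V$ is within $o_P(1)$ of an isometry independent of $X$, so the limits obtained in Section \ref{s-spec} apply.

We have, in norm,
\begin{equation}\label{transfer}
\begin{aligned}
\Lambda(XX^*)Xv_i&=\Lambda(Y)\Sigma v_i-\omega\widetilde T(Y)u_i+o_P(1),\\
X^*\Lambda(XX^*)u_i&=\Sigma^*\Lambda(Y)u_i-\omega T(\widetilde Y)v_i+o_P(1).
\end{aligned}
\end{equation}
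Indeed, by $C^1$ approximation on a compact interval it is enough to treat $\Lambda(x)=x^k$. Apply the identity
\[
\boldsymbol\Sigma^{2k+1}-\mathbf X^{2k+1}=\sum_{j=0}^{2k}\boldsymbol\Sigma^{2k-j}\,\mathbf P\,\mathbf X^j
\]
to the vector $(0,v_i)$. By \eqref{G0} and Cauchy's formula, $\mathbf P\mathbf X^j(0,v_i)$ is $o_P(1)$ for odd $j$, and equals $(\omega\,\tilde\nu(y^l)u_i,0)+o_P(1)$ for $j=2l$. Since $\sum_{l=0}^kx^{k-l}\tilde\nu(y^l)=\widetilde T(x)$, this gives the first line of \eqref{transfer}. The vector $(u_i,0)$ gives the second.

Substituting \eqref{transfer} in \eqref{def-Z} yields
\[
z_i=\bigl[\omega\Lambda-(1+\omega^2T)\eta\bigr](Y)\,\Sigma v_i+F_i(Y)u_i+o_P(1).
\]
By Proposition \ref{p-spec}, the squared norm of the first term converges to
$\int x[\omega\Lambda-(1+\omega^2T)\eta]^2d\tilde\mu_\omega$, which is zero by \eqref{eta}. Hence $z_i=F_i(Y)u_i+o_P(1)$. Proposition \ref{p-spec} and \eqref{F-moments} now give \eqref{key}. \qed

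\subsubsection*{The Gaussian case.}
Here we may take $\Lambda=1$ on a large interval. On it $T=\widetilde T=1$, $\eta=\omega/(1+\omega^2)$ and $F(x)=\omega^2x/(1+\omega^2)-\omega^2$. The mean of $\nu$ is one, so \eqref{RN} gives
\[
J(\omega)=\nu(1-F/c)-1=\frac{\omega^4}{c(1+\omega^2)} .
\]

\end{document}
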